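\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Realization of solvable Lie foliations]{Realization of solvable Lie foliations without uniform polycyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated dense subgroup of a simply connected solvable Lie group $G$ is the holonomy group of a Lie foliation on a closed manifold, provided that its elements whose adjoint eigenvalues are algebraic integers lie in no closed half-space of $G/[G,G]$. It follows that neither the holonomy group of a solvable Lie foliation nor $G$ itself need contain a uniform polycyclic subgroup. For subgroups of the affine group of the line with at most two independent multipliers, we solve Haefliger's realization problem completely.
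\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected Lie group. A $G$-Lie foliation on a closed manifold $M$ is given by a subgroup $\Gamma$ of $G$, a connected regular covering $\hat M \to M$ with deck group $\Gamma$, and an equivariant submersion $D\colon \hat M\to G$. We call $\Gamma$ the holonomy group, and we say that a subgroup of $G$ is \emph{realizable} if it occurs in this way. The leaves are dense when $\Gamma$ is dense. Molino's theory~\cite{Mol} attaches a Lie foliation with dense leaves to every Riemannian foliation on a closed manifold, and $\Lie(G)$ is then called the structure Lie algebra.

A realizable subgroup is finitely generated, and it is \emph{uniform}, that is, its closure is cocompact. Haefliger~\cite{Hae} asked which subgroups are realizable, and showed that these two conditions suffice when $G$ is nilpotent; see also Ghys~\cite{Ghy}. The solvable case depends on arithmetic, already for the group $\GA$ of increasing affine maps of $\R$. Matsumoto and Tsuchiya~\cite{MaTs} showed that $\GA$-Lie foliations on closed $4$-manifolds are homogeneous up to a finite covering. Meigniez~\cite{Mei1} proved that a finitely generated subgroup of a solvable $G$ is realizable if it contains a uniform polycyclic subgroup; see also~\cite{Mei2}. To our knowledge all the examples constructed so far contain such a subgroup, and it has remained open whether this is forced. Here we show that it is not.

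Call an element $\gamma$ of $G$ \emph{integral} if all eigenvalues of $\Ad(\gamma)$ are algebraic integers. Our main theorem is the following.

\begin{thm}\label{main}
Let $G$ be a simply connected solvable Lie group, $N=[G,G]$, and $\Gamma$ a finitely generated subgroup of $G$. Assume that
\begin{enumerate}
\item $\Gamma\cap N$ lies in no proper connected Lie subgroup of $N$, and
\item every nonzero continuous homomorphism $G\to\R$ is positive on some integral element of $\Gamma$.
\end{enumerate}
Then $\Gamma$ is realizable.
\end{thm}
\noindent
Condition (1) is automatic if $\Gamma$ is dense. The proof combines a topological criterion for realizability, valid for every $G$, in Section 2 with Mal'cev theory in Section 3.

The starting point is an idea of Nozawa~\cite{Noz}. He lifts an automorphism of a nilpotent Lie group which preserves a finitely generated dense subgroup to the Mal'cev completion of that subgroup. He deduces that periods of the \'Alvarez class are logarithms of algebraic numbers, and obtains examples as mapping tori. We apply the same lifting to automorphisms which only send the subgroup \emph{into} itself, so that algebraic integers take the place of units. The mapping torus is then a branched space, on which one can flow forward but not backward. Condition (2) says that the forward directions together reach everywhere, and this turns out to be enough.

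Theorem~\ref{main} has two corollaries, which are proved in Section 5.

\begin{cor}\label{corsub}
The dense subgroup of $\GA$ generated by $x\mapsto x+1$, $x\mapsto 3x$ and $x\mapsto(2-\sqrt2)x$ is realizable and contains no uniform polycyclic subgroup.
\end{cor}

Together with a transcendence theorem of Waldschmidt, it also gives structure Lie algebras to which Meigniez's theorem does not apply for any choice of $\Gamma$.

\begin{cor}\label{coralg}
There is a simply connected metabelian Lie group $G$ of dimension $20$ which contains no uniform polycyclic subgroup, although some closed manifold carries a $G$-Lie foliation with dense leaves.
\end{cor}

The \emph{multiplier} of $x\mapsto\lambda x+b$ is $\lambda$. When the multipliers of a realizable subgroup of $\GA$ form a cyclic group, it is well known that they are algebraic units. In the next case, Theorem~\ref{main} gives the exact answer to Haefliger's question.

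\begin{thm}\label{two}
Let $\Gamma$ be a finitely generated subgroup of $\GA$ whose group of multipliers $\Lambda$ has rank at most $2$. Then $\Gamma$ is realizable if and only if $\Gamma$ is not abelian and $\Lambda$ contains an algebraic integer greater than $1$ and an algebraic integer smaller than $1$.
\end{thm}
\noindent
The necessity is proved in Section 4. We do not know whether condition (2) is necessary in general, even for subgroups of $\GA$ with three independent multipliers.

Several tools are borrowed. The closed manifold attached to a self-embedding in Section 2 goes back to Kato~\cite{Kat}. It also appears in the generalized Reeb components of Alcalde Cuesta, Hector and Schweitzer described in~\cite{Mei3}. The criterion of that section is in the spirit of the controlled connectivity of Bieri and Geoghegan~\cite{BiGe}. The groups $\pi$ in Section 3 are constructible in the sense of Baumslag and Bieri~\cite{BaBi}. The use of valuations and of products of trees in Section 4 comes from Bieri and Strebel~\cite{BiSt} and \AA berg~\cite{Abe}.

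\section{Characterization of holonomy groups in terms of equivariant maps}

We first fix terminology. Let $G$ be a simply connected Lie group with a left invariant Riemannian distance, and let $\Gamma$ be a subgroup. A \emph{finite $\Gamma$-space} is a principal covering $Y\to Y/\Gamma$ whose base is a compact Euclidean neighborhood retract (ENR). All maps are continuous, and $\Gamma$ acts diagonally on $Y\times G$.

The next proposition removes manifolds and submersions from the realization problem.

\begin{prop}\label{criterion}
The group $\Gamma$ is realizable if and only if there are a connected finite $\Gamma$-space $Y$ and equivariant maps $D\colon Y\to G$ and $\Phi\colon Y\times G\to Y$ such that
\begin{equation}\label{bounded}
\sup_{y,g}\ \dist\big(D(\Phi(y,g)),g\big)<\infty .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\Gamma$ is realizable and take $Y=\hat M$. Since $M$ is compact, a $\Gamma$-invariant complement to the fibers of $D$ is a complete connection. By the Cartan--Iwasawa--Mal'cev theorem there are a compact subgroup $C$ and a smooth map $e\colon\R^n\to G$ with $e(0)=1$ such that $(x,c)\mapsto e(x)c$ is a diffeomorphism $\R^n\times C\to G$. Write $D(y)^{-1}g=e(x)c$, and let $\Phi(y,g)$ be the end point of the horizontal lift from $y$ of the path $D(y)e(tx)$, $0\le t\le1$. Then $\Phi$ is equivariant and $D(\Phi(y,g))=gc^{-1}$, which gives~\eqref{bounded}.

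Conversely, let $Y$, $D$ and $\Phi$ be given. Then $\Gamma$ is finitely generated. Embed $Y/\Gamma$ as a retract of a connected open set $U\subset\R^n$. Pulling back the covering, we get a connected $\Gamma$-covering $\hat U\supset Y$ of $U$ and an equivariant retraction $r\colon\hat U\to Y$. The manifold
\[
E=(\hat U\times G)/\Gamma
\]
is foliated by the images of the sets $\hat U\times\{g\}$. The leaves are flat, and the bundle tangent to them is trivial, being the pullback of $TU$. We foliate $E\times\R^k$ by the products of these leaves with $\R^k$. A map between such manifolds is said to be \emph{over $G$} if it is induced by an equivariant map which preserves the $G$-coordinate.

The map $f\colon E\to E$ given by $f[u,g]=[\Phi(r(u),g),g]$ is over $G$. Its image is relatively compact by~\eqref{bounded} and the compactness of $Y/\Gamma$. We can make $f$ smooth and keep these two properties. Indeed, it suffices to approximate the composition of $f$ with $E\to U$ uniformly by a smooth map and to lift the linear homotopy along the leaves.

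Choose a compact submanifold $W_0\subset E$ of codimension $0$ whose interior contains the closure of $f(E)$. We take it connected and so large that it contains loops representing generators of $\Gamma$. Then its preimage in $\hat U\times G$ is connected. Choose $k>\dim E+1$ and an embedding $j$ of $E$ into the ball of radius $1/2$ in $\R^k$. The embedding $(f,j)\colon E\to E\times\R^k$ is over $G$. Its normal bundle inside the leaves is the complement of a trivial subbundle in a trivial bundle, and has rank $k>\dim E$. Hence it has a trivialization $\nu$. Using the exponential map of the leaves, put
\[
\varphi(x,w)=\exp_{(f(x),j(x))}\big(\varepsilon\,\nu_x(w)\big).
\]
Let $W$ be the product of $W_0$ with the unit ball of $\R^k$, with its corners rounded. For small $\varepsilon>0$, the map $\varphi$ is over $G$ and embeds a neighborhood of $W$ into $\Int W$.

Remove $\Int\varphi(W)$ from $W$ and glue $\partial W$ to $\varphi(\partial W)$ by $\varphi$. This gives a closed manifold $M$. The same operation on the $\Gamma$-covering $\hat W$ of $W$ gives a $\Gamma$-covering $\hat M$ of $M$. Both $\hat W$ and $\partial\hat W$ are connected, so $\hat W-\Int\varphi(\hat W)$ and $\hat M$ are connected. Since $\varphi$ is over $G$, the $G$-coordinate descends to an equivariant submersion $\hat M\to G$.
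\end{proof}

\section{Mal'cev theory for endomorphisms}

Let $G$ and $\Gamma$ be as in Theorem~\ref{main}. By Proposition~\ref{criterion}, the theorem is a consequence of the following statement.

\begin{prop}\label{model}
There are a connected finite $\Gamma$-space $Y$ and equivariant maps $D\colon Y\to G$ and $\Phi\colon Y\times G\to Y$ such that $D(\Phi(y,g))=g$.
\end{prop}

The group $N$ is simply connected and nilpotent, and $L=G/N$ is a vector space. We write $\bar g$ for the image of $g$ in $L$. By condition (2) there are integral elements $\gamma_1,\dots,\gamma_m$ of $\Gamma$ whose images generate $L$ as a convex cone. Put $\R_+=[0,\infty)$ and
\[
\sigma\colon\R^m\to L,\qquad \sigma(t)=-\sum_i t_i\bar\gamma_i .
\]
There is a map $s\colon L\to\R_+^m$ with $\sigma\circ s=\mathrm{id}$. To get one, choose preimages of the vectors of a basis and of their opposites, and extend linearly on each orthant.

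We use the following facts from Mal'cev theory~\cite[Chapter II]{Rag}. A finitely generated torsion-free nilpotent group is a uniform lattice in a unique simply connected nilpotent Lie group, its completion. Its homomorphisms to simply connected nilpotent Lie groups extend uniquely to the completion. If $\mathfrak m$ is a nilpotent Lie ring which is free of finite rank over $\Z$, then $\exp\mathfrak m$ generates a lattice in $\exp(\mathfrak m\otimes\R)$.

We write $[x,y]=xyx^{-1}y^{-1}$. A subgroup $\Delta$ of $\Gamma\cap N$ is \emph{admissible} if it is finitely generated, lies in no proper connected Lie subgroup of $N$, contains every $[\gamma_i,\gamma_j]$, and satisfies $\gamma_i\Delta\gamma_i^{-1}\subset\Delta$ for every $i$. Integrality is used only in the next lemma.

\begin{lem}\label{admissible}
Every finite subset $S$ of $\Gamma\cap N$ lies in an admissible subgroup.
\end{lem}

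\begin{proof}
By condition (1), we may enlarge $S$ so that it contains the $[\gamma_i,\gamma_j]$ and lies in no proper connected Lie subgroup of $N$. Let $\Delta$ be generated by the sets $wSw^{-1}$, where $w$ runs over the positive words in the $\gamma_i$, including the empty word. We only have to show that $\Delta$ is finitely generated.

Conjugation by the $\gamma_i$ induces commuting endomorphisms of $\Delta/[\Delta,\Delta]$, because $[\gamma_i,\gamma_j]\in\Delta$. Hence the sets $wSw^{-1}$ with $w=\gamma_1^{n_1}\cdots\gamma_m^{n_m}$, $n_i\geq0$, generate $\Delta/[\Delta,\Delta]$. Since $\Delta$ is nilpotent, they generate $\Delta$. Their logarithms lie in the additive group spanned by
\[
\Z[\Ad\gamma_1]\cdots\Z[\Ad\gamma_m]\,\log S .
\]
This group is finitely generated, since each $\Ad\gamma_i$ is annihilated by a monic polynomial over $\Z$. By nilpotency, the Lie ring $\mathfrak m$ which it generates is also finitely generated as an additive group. So $\Delta$ lies in the image of a lattice of $\exp(\mathfrak m\otimes\R)$. Subgroups of finitely generated nilpotent groups are finitely generated, and the lemma follows.
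\end{proof}

We attach a group and two spaces to an admissible $\Delta$. Let $\pi\subset\Gamma\times\Z^m$ be generated by $\Delta=\Delta\times\{0\}$ and the elements $\tau_i=(\gamma_i,e_i)$. Let $\rho\colon\pi\to\Gamma$ and $\deg\colon\pi\to\Z^m$ be the projections. For a positive word $w$ in the $\tau_i$, the coset $\Delta w$ depends only on $n=\deg w$, and so does the group $\Delta_n=w^{-1}\Delta w$. We have
\[
\Delta_n\subset\Delta_{n+e_i}=\tau_i^{-1}\Delta_n\tau_i ,
\]
and the index is finite because these nilpotent groups have the same Hirsch length. The union $\Delta_\infty$ of the $\Delta_n$ is normal in $\pi$ and contains the $[\tau_i,\tau_j]$. Hence it is the kernel of $\deg$.

The maps $x\Delta\mapsto x\tau_i^{-1}\Delta$ of $\pi/\Delta$ are well defined and finite-to-one, and they commute. Their multiple mapping torus
\[
Z=(\pi/\Delta\times\R_+^m)\big/\big((x\Delta,t+e_i)\sim(x\tau_i^{-1}\Delta,t)\big)
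\]
is a connected locally finite cube complex. The group $\pi$ acts on $Z$ with finitely many orbits of cubes, and the stabilizer of each point is conjugate to $\Delta$. Translation of the second coordinate gives an action $z\mapsto z+t$ of the semigroup $\R_+^m$, which commutes with $\pi$. Define $q\colon Z\to\R^m$ by $q[x\Delta,t]=t-\deg x$, and put
\[
P=\{(g,z)\in G\times Z\mid \bar g=\sigma(q(z))\}.
\]
The group $\pi$ acts diagonally on $P$.

\begin{lem}\label{bundle}
There is a $\pi$-equivariant fiber bundle $(D,z)\colon Y_\Delta\to P$ whose fiber is a Euclidean space, such that $Y_\Delta$ is connected, $\pi$ acts freely and properly on it, and $Y_\Delta/\pi$ is a compact ENR.
\end{lem}

\begin{proof}
Let $\hat N$ be the completion of $\Delta$. It is also the completion of each $\Delta_n$. Hence it contains $\Delta_\infty$, and the action of $\pi$ on $\Delta_\infty$ by conjugation extends to $\hat N$. The inclusion of $\Delta$ in $N$ extends to a $\pi$-equivariant homomorphism $\hat N\to N$, which is onto by admissibility. Its kernel $K$ is connected, so it is diffeomorphic to a Euclidean space. Form the Lie group
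\[
H=(\hat N\rtimes\pi)/\{(a^{-1},a)\mid a\in\Delta_\infty\}.
\]
It contains $\pi$, its identity component is $\hat N$, and $H/\hat N=\Z^m$. The homomorphisms $\rho$ and $\deg$ extend to $H$, the first with values in $G$.

The group $H$ acts on $G'=\{(g,t)\in G\times\R^m\mid\bar g=\sigma(t)\}$ by
\[
\eta\,(g,t)=(\rho(\eta)g,\ t-\deg\eta).
\]
This makes $G'$ a principal $H/K$-bundle over $\R^m/\Z^m$. As $K$ is contractible, $H\to H/K$ is a homotopy equivalence. So there is a principal $H$-bundle $F$ over $\R^m/\Z^m$ with $F/K=G'$. Put $Y_\Delta=F\times_{\R^m}Z$, with the diagonal action of $\pi$. It is a bundle with fiber $K$ over $G'\times_{\R^m}Z=P$.

It is also a bundle with fiber $\hat N$ over $Z$, and hence it is connected. The action is free, since $H$ acts freely on $F$. The elements of $\pi$ which do not move a given compact subset of $Z$ off itself lie in finitely many cosets of $\Delta$. As $\Delta$ is discrete in $H$, the action is proper. It is cocompact because $\Delta$ is cocompact in $\hat N$. The quotient is compact and locally homeomorphic to a finite polyhedron, so it is an ENR.
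\end{proof}

Lemma~\ref{bundle} gives the following \emph{lifting property}. Let a group $\pi'$ act freely and properly on a locally compact separable metric space $X$, and let $X\to P$ be equivariant with respect to a homomorphism $\pi'\to\pi$. Then this map has an equivariant lift to $Y_\Delta$, and any two such lifts are homotopic through equivariant lifts. Indeed, the lifts are the sections of a bundle over $X/\pi'$ whose fiber is a Euclidean space.

In particular, let $\Phi\colon Y_\Delta\times G\to Y_\Delta$ be a $\pi$-equivariant lift of
\begin{equation}\label{flow}
(y,g)\longmapsto\Big(g,\ z(y)+s\big(\bar g-\overline{D(y)}\big)\Big)\in P .
\end{equation}
Then $D(\Phi(y,g))=g$. It remains to pass from $\rho(\pi)$ to $\Gamma$, which we do by a homotopical version of the surgery in~\cite{Mei1}.

\begin{proof}[Proof of Proposition~\ref{model}]
Let $S$ be a finite generating set of $\Gamma$ containing $1$. By Lemma~\ref{admissible} there are admissible groups $\Delta^0$ and $\Delta^1$ such that $\Delta^1$ contains $a\Delta^0a^{-1}$ and $[a,\gamma_i]$ for all $a\in S$ and all $i$. For $j=0,1$, denote the objects attached to $\Delta^j$ by $\pi_j$, $Z_j$, $P_j$, $Y_j$, $D_j$, $z_j$ and $\Phi_j$.

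For $a\in S$, the formula $\psi_a(x,n)=(axa^{-1},n)$ defines a homomorphism $\pi_0\to\pi_1$ with $\psi_a(\tau_i)\in\Delta^1\tau_i$. Hence
\[
c_a[x\Delta^0,t]=[\psi_a(x)\Delta^1,\ t+s(\bar a)]
\]
defines a $\psi_a$-equivariant map $Z_0\to Z_1$ which commutes with $\R_+^m$. The map $y\mapsto(aD_0(y),c_a(z_0(y)))$ takes values in $P_1$ and is $\psi_a$-equivariant. Let $\iota_a\colon Y_0\to Y_1$ be an equivariant lift of it. By~\eqref{flow}, the two maps
\begin{equation}\label{square}
(y,g)\mapsto\iota_a(\Phi_0(y,g)),\qquad (y,g)\mapsto\Phi_1(\iota_a(y),ag)
\end{equation}
lift the same map to $P_1$. So they are homotopic through equivariant lifts.

Now take the finite $\Gamma$-spaces $Y_j'=\Gamma\times_{\pi_j}Y_j$ and put
\[
D[x,y]=xD_j(y),\quad \Phi_j'([x,y],g)=[x,\Phi_j(y,x^{-1}g)],\quad \iota_a'[x,y]=[xa^{-1},\iota_a(y)].
\]
These maps are well defined and $\Gamma$-equivariant, and $D\circ\iota'_a=D$. The homotopy between the maps~\eqref{square} induces an equivariant homotopy between $\iota_a'(\Phi_0'(y,g))$ and $\Phi_1'(\iota_a'(y),g)$, along which $D$ stays equal to $g$.

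Let $Y$ be obtained from $Y_1'$ by attaching, for each $a\in S$, a cylinder $Y_0'\times[0,1]$ by $\iota_1'$ at one end and by $\iota_a'$ at the other. Double mapping cylinders of compact ENRs are compact ENRs, so $Y$ is a finite $\Gamma$-space. The components of $Y_1'$ are indexed by $\Gamma/\rho(\pi_1)$, and for every $x\in\Gamma$ the cylinder of $a$ joins the components of $x$ and $xa^{-1}$. Hence $Y$ is connected.

Extend $D$ to the cylinders by $D(y,t)=D(y)$. Put $\Phi=\Phi_1'$ on $Y_1'\times G$, and put $\Phi((y,t),g)=(\Phi_0'(y,g),3t-1)$ on the middle third of each cylinder. On the outer thirds use the homotopies above. Then $\Phi$ is equivariant and $D(\Phi(y,g))=g$. This proves Proposition~\ref{model} and Theorem~\ref{main}.
\end{proof}

\section{Computation of the first homology for two multipliers}

The sufficiency in Theorem~\ref{two} is a special case of Theorem~\ref{main}. For the necessity, let $\Gamma\subset\GA$ be the holonomy group of a Lie foliation on a closed manifold $M$, and let $A\subset\R$ be its group of translations. We write $D(y)$ as $x\mapsto e^{\theta(y)}x+b(y)$. An abelian subgroup of $\GA$ consists of translations or fixes a point, so it is not uniform. Hence $\Gamma$ is not abelian, and $A$ and $\Lambda$ are nontrivial.

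If $\Lambda$ is cyclic, then $\theta$ induces a fibration of $M$ over a circle, and the fundamental group of the fiber maps onto $A$. So $A$ is finitely generated. As $\lambda A=A$ for $\lambda\in\Lambda$, the multipliers are algebraic units, and we are done.

From now on $\Lambda$ has rank $2$. Let $\chi\colon\GA\to\R$ be either the logarithm of the multiplier or its opposite. We must prove the following.

\begin{prop}\label{necessary}
The homomorphism $\chi$ is negative on some element of $\Gamma$ whose multiplier is an algebraic integer.
\end{prop}

We show that $H_1(\hat M;\Z)$ is a torsion module over the group ring $\Z[A]$, and that it would not be one if Proposition~\ref{necessary} failed. Lifting two left invariant vector fields, we get flows $\phi^t$ and $\psi^t$ on $\hat M$ which commute with $\Gamma$ and satisfy
\[
(b,\theta)\circ\phi^t=(b,\theta+t),\qquad (b,\theta)\circ\psi^t=(b+te^{\theta},\theta).
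\]
The first flow shows that every set $\hat M_t=\{\chi\circ D\ge t\}$ is a deformation retract of $\hat M$.

\begin{lem}\label{torsion}
Every element of $H_1(\hat M;\Z)$ is annihilated by a nonzero element of $\Z[A]$.
\end{lem}

\begin{proof}
Triangulate $M$. For each simplex of $\hat M/A$ choose a lift to $\hat M$ on which $b$ takes a value in a fixed bounded interval; this is possible since $A\ne0$. These lifts form a basis of the simplicial chains of $\hat M$ over the domain $\Z[A]$. The \emph{exponents} of an element of $\Z[A]$ are the real numbers in its support. In a region where $\theta$ is bounded, the oscillation of $b$ on simplices is bounded. In such a region we therefore have $b=a+O(1)$ on the translate by $a$ of a basis simplex.

Let $z$ be a simplicial $1$-cycle. The constants below depend on $z$ but not on the large parameter $T$. Move $z$ by the isotopy $\phi^{-T}\psi^t\phi^T$, $0\le t\le1$. It preserves $\theta$ and adds $te^{\theta+T}$ to $b$, while its track stays within distance $O(T)$ of $z$. Let $Q$ be the subcomplex formed by the closed simplices which meet the track. Then $z$ is homologous in $Q$ to a simplicial cycle $z_T$ whose coordinates have all their exponents at least $\delta e^T$, for a constant $\delta>0$.

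Consider the columns of the boundary matrix which correspond to the $2$-simplices in the image of $Q$ in $\hat M/A$. Their entries have exponents $O(1)$, since $\theta$ is bounded on $Q$. There are $O(T^2)$ such columns, since $\hat M/A$ is a $\Z^2$-covering of $M$. Let $V$ be their span over the field of fractions of $\Z[A]$.

Suppose that $z\notin V$. Choose a basis of $V$ among the columns, adjoin $z$, and take a nonzero maximal minor. Its exponents are $O(T^2)$. As $z-z_T\in V$, this minor does not change when $z$ is replaced by $z_T$. So its exponents are at least $\delta e^T-O(T^2)$, which is impossible for large $T$. Hence $z\in V$ for large $T$, and we conclude by clearing denominators.
\end{proof}

Let $\mathbb F$ be the finitely generated field generated by the coefficients of the elements of $\Gamma$. For a valuation $v$ of $\mathbb F$ and $\gamma\in\Gamma$, we write $v[\gamma]$ for the valuation of the multiplier of $\gamma$.

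\begin{lem}\label{valuations}
If Proposition~\ref{necessary} fails, there are valuations $v_1,v_2\colon\mathbb F^\times\to\Z$, linearly independent on $\Lambda$, and numbers $c_1,c_2>0$ such that $\chi(\gamma)=c_1v_1[\gamma]+c_2v_2[\gamma]$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $k$ be the algebraic closure of $\Q$ in $\mathbb F$, and take a normal projective variety over $k$ with function field $\mathbb F$. Only finitely many of its prime divisors are zeros or poles of elements of $\Lambda$, and a function without poles lies in $k$. Only finitely many primes of $k$ have a nonzero valuation on $\Lambda\cap k$, and each extends to a discrete valuation of $\mathbb F$. We thus get finitely many discrete valuations such that $\lambda\in\Lambda$ is an algebraic integer exactly when all of them are nonnegative on $\lambda$.

These inequalities define a rational polyhedral cone in $\Lambda\otimes\R$. By assumption $\chi\geq0$ on its lattice points, hence on the whole cone. By the theorems of Farkas and Carath\'eodory, $\chi$ is a nonnegative combination of two of the valuations. Since $\chi$ is injective on $\Lambda\cong\Z^2$, it is not a multiple of a single one.
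\end{proof}

\begin{proof}[Proof of Proposition~\ref{necessary}]
Assume that it fails, and take $v_i$ and $c_i$ from Lemma~\ref{valuations}. Put $B_i(n)=\{x\in\mathbb F\mid v_i(x)\ge n\}$. Let $T_i$ be the tree whose vertices of \emph{level} $n\in\Z$ are the cosets of $B_i(n)$. A vertex $U$ of level $n$ is joined by an edge $e_U$ to the vertex of level $n-1$ containing it. We orient the edges upward and extend the level linearly to a function $n_i\colon T_i\to\R$. The group $\Gamma$ acts on $T_i$, and $\gamma$ adds $v_i[\gamma]$ to $n_i$.

Put $h=c_1n_1+c_2n_2$ on the contractible square complex $T_1\times T_2$. Fix $y\in\hat M$ and choose an equivariant map $\kappa=(\kappa_1,\kappa_2)\colon\hat M\to T_1\times T_2$ with $\kappa_i(y)=B_i(0)$. The function $|h\circ\kappa-\chi\circ D|$ is $\Gamma$-invariant, hence bounded by a constant $c$. For every $t$ we get a homomorphism
\begin{equation}\label{measure}
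H_1(\hat M)\cong H_1(\hat M_{t+c})\longrightarrow H_1(\{h\ge t\})\cong H_2(T_1\times T_2,\{h\ge t\}).
\end{equation}
Let $z\in H_1(\hat M)$ and let $U_i$ be a vertex of $T_i$. Take $t>h(U_1,U_2)$, and let $\mu_z(U_1,U_2)\in\Z$ be the coefficient of the square $e_{U_1}\times e_{U_2}$ in the image of $z$ under~\eqref{measure}. It does not depend on $t$, and $z\mapsto\mu_z$ is $A$-equivariant. For fixed levels $n_1$ and $n_2$, the function $\mu_z$ has finite support, so it defines an element
\[
\mu_z^{n_1,n_2}\in\Z[\mathbb F/B_1(n_1)\times\mathbb F/B_2(n_2)].
\]
For large $t$, the edge $\{U_1\}\times e_{U_2}$ has coefficient zero in the boundary of a relative cycle. This means that $\mu_z^{n_1,n_2}$ is the image of $\mu_z^{n_1+1,n_2}$ under the natural projection. The same holds for the second index.

We first find $z$ with $\mu_z\ne0$. Choose $\gamma_1,\gamma_2\in\Gamma$ with $v_i[\gamma_i]>0$ and $v_1[\gamma_2]=v_2[\gamma_1]=0$, and a nonzero $a\in A$. Fix paths from $y$ to $\gamma_1y$, $\gamma_2y$ and $ay$. For a large integer $r$, put $a_i=\gamma_i^{-r}a\gamma_i^r\in A$, and let $p_i$ be the path from $y$ to $a_iy$ spelled by this word. Since $a_1$ and $a_2$ commute,
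\[
z=p_1+a_1p_2-a_2p_1-p_2
\]
is a loop. Let $U_i=B_i(v_i(a_i)+1)$; its level is $-r\,v_i[\gamma_i]+O(1)$. The edge $e_{U_i}$ separates $T_i$ into a subtree $T_i^+$ containing $\kappa_i(y)$ and a subtree $T_i^-$ containing $\kappa_i(a_iy)$.

Along $p_2$ and $a_1p_2$ the function $n_1\circ\kappa_1$ is bounded independently of $r$. So $\kappa_1$ maps these paths into $T_1^+$ and $T_1^-$ respectively. In the same way, $\kappa_2$ maps $p_1$ into $T_2^+$ and $a_2p_1$ into $T_2^-$. After each $T_i^\pm$ is collapsed to a point, $\kappa(z)$ therefore winds once around the boundary of $e_{U_1}\times e_{U_2}$. Moreover $\chi(\gamma_i)>0$, and
\[
\chi\circ D\ge-r\max_i\chi(\gamma_i)-O(1)\ \text{ on } z,\qquad h(U_1,U_2)=-r\big(\chi(\gamma_1)+\chi(\gamma_2)\big)+O(1).
\]
So for large $r$ the loop lies in $\hat M_{t+c}$ for some $t>h(U_1,U_2)$, and $\mu_z(U_1,U_2)=\pm1$.

By Lemma~\ref{torsion}, we have $f\mu_z=0$ for some nonzero $f\in\Z[A]$. We show that this is impossible. Let $n_2$ be the level of $U_2$.

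Suppose first that one of the valuations, say $v_1$, is trivial on $\Q$. Then $\mathbb F/B_1(n)$ is torsion-free and can be totally ordered. For large $n$, the exponents of $f$ are distinct in this group and $\mu_z^{n,n_2}\ne0$. Regard $f$ and $\mu_z^{n,n_2}$ as elements of its group ring with coefficients in $\Z[\mathbb F/B_2(n_2)]$. The leading coefficient of $f$ is a nonzero integer times a group element. Hence $f\mu_z^{n,n_2}\ne0$, a contradiction.

Suppose now that both valuations are nontrivial on $\Q$, and let $p$ be the prime with $v_1(p)>0$. Let $A_0$ be the group generated by the exponents of $f$. Since $\mathbb F/B_2(n_2)$ is a torsion group, $A_1=A_0\cap B_2(n_2)$ has finite index in $A_0$. The domain $\Z[A_0]$ is finite over $\Z[A_1]$, so after replacing $f$ by a nonzero multiple we may assume $f\in\Z[A_1]$. As $A_1$ fixes $U_2$, the element $f$ annihilates
\[
\nu=(\nu_n)=\mu_z(\,\cdot\,,U_2)\in\varprojlim\Z[\mathbb F/B_1(n)],
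\]
and $\nu\neq0$. Dividing $f$ and $\nu$ by powers of $p$, we may assume that both are nonzero modulo $p$. We reduce them modulo $p$.

The images $C_n$ of $A_1$ in $\mathbb F/B_1(n)$ are finite $p$-groups. Their inverse limit is the $\Z_p$-span of $A_1$ in the $v_1$-adic completion of $\mathbb F$, which is a free $\Z_p$-module of finite rank. Hence $\varprojlim(\Z/p)[C_n]$ is a ring of formal power series over $\Z/p$, and $f$ is a nonzero element of this domain. So the annihilators $I_n$ of $f$ in $(\Z/p)[C_n]$ have inverse limit zero. They are finite, so for each $n$ there is $n'>n$ such that $I_{n'}$ maps to zero in $I_n$.

Since $(\Z/p)[\mathbb F/B_1(n')]$ is free over $(\Z/p)[C_{n'}]$, the element $\nu_{n'}$ lies in the ideal generated by $I_{n'}$. Thus $\nu_n=0$ modulo $p$ for every $n$, a contradiction. This proves Proposition~\ref{necessary} and Theorem~\ref{two}.
\end{proof}

\section{Examples}

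We use the following remark twice. A uniform polycyclic subgroup of $\GA$ is not abelian, so its translations form a nonzero finitely generated group. Its multipliers preserve this group and are therefore algebraic units.

\subsection{Affine groups with two multipliers}

Let $\Gamma(\lambda,\mu)$ be the group generated by $x\mapsto x+1$, $x\mapsto\lambda x$ and $x\mapsto\mu x$. By Theorem~\ref{two}, it is realizable if and only if the numbers $\lambda^i\mu^j$ with $i,j\in\Z$ include algebraic integers on both sides of $1$.

Thus $\Gamma(3,2-\sqrt2)$ is realizable. The norm of $3^i(2-\sqrt2)^j$ is $9^i2^j$, so this number is a unit only for $i=j=0$. In particular the multipliers form a group of rank $2$, and $\Gamma(3,2-\sqrt2)$ is dense. By the remark, it has no uniform polycyclic subgroup. This proves Corollary~\ref{corsub}.

The Galois conjugate $\Gamma(3,2+\sqrt2)$ is isomorphic to this group, but it is not realizable, because $3^i(2+\sqrt2)^j$ is an algebraic integer only for $i,j\ge0$. For the same reason $\Gamma(2,3)$ is not realizable.

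\subsection{A structure Lie algebra of dimension $20$}

Let $u_1,\dots,u_5>1$ be multiplicatively independent algebraic units, for instance the fundamental units of five distinct real quadratic fields. Put $l_i=\log u_i$ and $l=(l_1,\dots,l_5)$. Consider the fifteen linear forms
\[
\alpha_i(x)=x_i\log2\quad(1\le i\le5),\qquad \beta_{ij}(x)=x_il_j-x_jl_i\quad(1\le i<j\le5)
\]
on $\R^5$. Let $G=\R^{15}\rtimes\R^5$, where $x\in\R^5$ acts diagonally by the exponentials of these forms. Then $[G,G]=\R^{15}$.

The standard basis vectors of $\R^5$ and the vector $-l/\log2$ are integral elements of $G$, and together they generate $\R^5$ as a convex cone. By Theorem~\ref{main}, any finitely generated dense subgroup of $G$ containing them is the holonomy group of a $G$-Lie foliation with dense leaves.

Let $\mathcal L$ be the $\Q$-vector space of logarithms of nonzero algebraic numbers. We use the following theorem of Waldschmidt~\cite{Wal1}; see also~\cite[Chapter 11]{Wal2}. If $V$ is a complex subspace of $\mathbb C^d$ with $V\cap\Q^d=0$, then
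\begin{equation}\label{wald}
\dim_\Q(V\cap\mathcal L^d)\le d(d-1).
\end{equation}
The case $d=2$ is the six exponentials theorem. It shows that a number $c$ with $cl_1,cl_2,cl_3\in\mathcal L$ is rational.

Let $\mathcal A$ be the $\Q$-vector space of all $x\in\R^5$ at which the fifteen forms take values in $\mathcal L$. The map $(\beta_{23},-\beta_{13},\beta_{12})$ sends $\mathcal A$ into the plane $l_1w_1+l_2w_2+l_3w_3=0$, which has no nonzero rational point. By~\eqref{wald}, the image has dimension at most $6$.

Let $x\in\mathcal A$ be in the kernel. Then $\alpha_i(x)=cl_i$ for $i\le3$ and some real $c$, so $c$ is rational. After subtracting $cl/\log2$, we have $x_1=x_2=x_3=0$. Then $\beta_{ij}(x)=-x_jl_i$ for $i\le3<j$, so $x_4$ and $x_5$ are rational. Hence the kernel has dimension at most $3$, and $\dim_\Q\mathcal A\le9$.

Suppose that $G$ has a uniform polycyclic subgroup. Its image in $\R^5$ spans a $\Q$-vector space $\mathcal U$ of dimension at least $5$. Each of the fifteen forms gives a surjection $G\to\GA$, so by the remark the exponentials of these forms are algebraic units on $\mathcal U$. Thus $\mathcal U\subset\mathcal A$. Also $\mathcal U\cap\Q^5=0$, since no nonzero rational power of $2$ is a unit. As $\Q^5\subset\mathcal A$, we get $\dim_\Q\mathcal A\ge10$. This contradiction proves Corollary~\ref{coralg}.

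\end{document}
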